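\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pbun}{\mathfrak{Pbun}}
\newcommand{\Calg}{\mathfrak{Calg}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Toric principal bundles and filtered algebras]{A direct proof of the
classification of toric principal bundles by filtered algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 14M25. Secondary: 14L30, 32L05}

\keywords{Toric varieties, principal bundles, equivariant trivialization,
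filtered algebras.}

\begin{abstract}
Let $G$ be a linear algebraic group and $X$ a toric variety with torus $T$ and
fan $\Sigma$, over an algebraically closed field. For reductive $G$ in
characteristic zero, and fans whose maximal cones are top dimensional, Biswas,
Dey and Poddar showed that $T$--equivariant principal $G$--bundles on $X$ form a
category equivalent to a category of compatible $\Sigma$--filtered algebras. We
give a short proof of this theorem from the formal implicit function theorem and
one computation with weights. It uses no Tannakian duality, no slice theorem and
no classification of vector bundles, and it is valid for every $G$, every fan
and every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, $G$ a linear algebraic group over $K$,
and $X$ a toric variety with torus $T$ and fan $\Sigma$. Kaneyama \cite{Kan}
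described $T$--equivariant vector bundles on a smooth complete $X$ by means of
cocycles. For arbitrary $X$, Klyachko \cite{Kly} described them by means of
filtrations on a single fiber, one for each ray of $\Sigma$. Classifications of
equivariant principal bundles over $\mathbb C$ in the style of Kaneyama were
obtained in \cite{BDP1, BDP2, DKBDP}.

The counterpart of Klyachko's theorem for principal bundles is due to Biswas,
Dey and Poddar \cite[Theorem 6.6]{BDP3}. They assume that $K$ has characteristic
zero, that $G$ is reductive, and that the maximal cones of $\Sigma$ are top
dimensional. They then prove that the category $\Pbun^T_G(X)$ of
$T$--equivariant principal $G$--bundles on $X$ is equivalent to a category
$\Calg_G(\Sigma)$ of filtered algebras; see Definition \ref{calg}. Their proof
combines an equivariant form of Nori's Tannakian description of principal
bundles \cite{Nor} with Klyachko's theorem. The resulting tensor functors are
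extended to infinite dimensional $G$--modules using complete reducibility, and
evaluated on $K[G]$. Equivariant triviality on affine charts is deduced from the
\'etale slice theorem in the form given in \cite{BR}.

The purpose of this note is to prove that equivalence directly (Theorem
\ref{main}). The three assumptions play no role in the argument, so we drop
them. There are two steps.

The first step is equivariant triviality over an affine toric variety (Theorem
\ref{triv}). After a twist of the $T$--action, the bundle has a fixed point. We
choose coordinates along the fiber at this point that are eigenvectors for $T$,
and set them equal to zero. This defines an equivariant formal section. The
section is automatically algebraic, because a formal sum of characters is an
eigenvector only if it has a single term (Lemma \ref{section}).

The second step is a criterion for a map between fibers to extend equivariantly
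over an affine chart (Lemma \ref{extend}). It shows that the filtrations on the
coordinate ring of a fiber are well defined, it identifies the morphisms, and it
supplies the gluing maps. Apart from the basic properties of tori, toric
varieties and principal bundles, the only result we quote in the proof is the
description of the completed local rings of a smooth morphism.

Several of the ideas have earlier sources. Both steps are nonlinear versions of
arguments of Klyachko, who lifts a basis of eigenvectors from the fiber over a
fixed point, and tests the regularity of a map by comparing weights
\cite[Section 2]{Kly}. Eigenvectors serve as local coordinates in the work of
Bia{\l}ynicki-Birula \cite{BB} and Luna \cite{Lun}. The algebraization of
equivariant formal data is developed in great generality in \cite{AHR1, JS}. The
homomorphism by which we twist is the one in the proof of
\cite[Theorem 4.1]{BDP3}, credited there to a referee, and our gluing maps are
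those of \cite{BDP1, BDP3, KM}. What we contribute is the elementary proof of
Theorem \ref{triv}, and the observation that the Tannakian steps become
unnecessary once weights are compared on the coordinate ring of the fiber itself.

Kaveh and Manon \cite{KM} classify framed toric principal bundles by different
data, namely piecewise linear maps to the cone over the Tits building; see
\cite{HK, AGP} for recent developments. They quote local equivariant triviality
from \cite{BDP2, BDP3}, and ask whether it can fail for a nonreductive group in
positive characteristic. By Theorem \ref{triv} it cannot. We do not claim the
statement of Theorem \ref{triv} as new: it also follows from Wedhorn's lifting
theorem for henselian pairs of quotient stacks \cite{Wed}, which in turn rests
on \cite{AHR2}.

\section{Compatible filtered algebras}

Varieties over $K$ are reduced and separated, but may be reducible. The group
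$G$ is smooth and affine, and may be disconnected. It acts on principal bundles
from the right. The projection of a principal $G$--bundle is smooth and affine,
and every morphism of principal $G$--bundles over $X$ is an isomorphism. A
$T$--\emph{equivariant} principal bundle is one with a lift of the action of $T$
that commutes with $G$; morphisms in $\Pbun^T_G(X)$ commute with both groups.

We refer to \cite{Ful} for toric varieties. Identify $T$ with the open orbit in
$X$, and let $x_0\in X$ be its identity element. Let $M$ be the character
lattice, and write $\chi^u$ for the character given by $u\in M$. For a cone
$\sigma\in\Sigma$, let $\sigma(1)$ be the set of primitive generators of its
rays; we identify a ray with its generator. The affine chart $X_\sigma$ has
coordinate ring
\[
K[X_\sigma]\,=\,\bigoplus_{u\in S_\sigma}K\chi^u ,\qquad
S_\sigma\,=\,\{u\in M\mid u(\rho)\ge 0\ \text{ for all }\rho\in\sigma(1)\}.
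\]

Group actions on algebras are rational and by algebra automorphisms. Thus an
action of $T$ on an algebra $B$ amounts to an algebra grading
$B=\bigoplus_{u\in M}B_u$ by weight spaces.

A $\Sigma$--\emph{filtered algebra} is a commutative $K$--algebra $B$ with a
decreasing filtration $\{B^\rho(i)\}_{i\in\mathbb Z}$ by subspaces for each ray
$\rho$ of $\Sigma$, such that $\bigcup_iB^\rho(i)=B$ and
$B^\rho(i)B^\rho(j)\subseteq B^\rho(i+j)$. It is \emph{compatible} if for each
$\sigma\in\Sigma$ there is an algebra grading of $B$ by
$M_\sigma=M/(\sigma^\perp\cap M)$ such that
\begin{equation}\label{compat}
B^\rho(i)\,=\,\bigoplus_{u(\rho)\ge i}B_u
\qquad\text{for all }\rho\in\sigma(1),\ i\in\mathbb Z .
\end{equation}
An action of $T$ on $B$ is \emph{compatible on} $\sigma$ if its weight spaces
satisfy \eqref{compat}.

\begin{defn}[{\cite[Section 6]{BDP3}}]\label{calg}
An object of $\Calg_G(\Sigma)$ is a compatible $\Sigma$--filtered algebra $B$
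with an action of $G$, such that
\begin{enumerate}
\item $B$ is $G$--equivariantly isomorphic, as an algebra, to $K[G]$ with the
regular action, and
\item for each maximal cone $\sigma$, there exists an action of $T$ on $B$ that
is compatible on $\sigma$ and commutes with $G$.
\end{enumerate}
A morphism is a $G$--equivariant isomorphism of $\Sigma$--filtered algebras.
\end{defn}

In \cite{BDP3}, condition (2) is stated for top dimensional cones, which is the
same thing under the assumption made there on $\Sigma$.

\begin{remark}\label{auto}
Any family of subspaces $B^\rho(i)$ that satisfies (2) makes $B$ a compatible
$\Sigma$--filtered algebra. Indeed, \eqref{compat} shows that the filtrations
are decreasing, exhaustive and multiplicative. For a face $\tau$ of a maximal
cone $\sigma$, the required grading is obtained from the one for $\sigma$ by
coarsening along $M\to M_\tau$.
\end{remark}

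\section{Equivariant sections over an affine chart}

We use the following standard fact. Let $Z\to Y$ be a smooth morphism of
varieties, and let $z\in Z$ be a closed point with image $y$. Suppose that
$f_1,\dots,f_d\in\m_z$ give a basis of
$\m_z/(\m_z^2+\m_y\mathcal O_{Z,z})$, the cotangent space of the fiber. Then
\begin{equation}\label{ift}
\widehat{\mathcal O}_{Z,z}\,=\,\widehat{\mathcal O}_{Y,y}[[f_1,\dots,f_d]]
\end{equation}
is a formal power series ring in the $f_j$. (It is a power series ring in some
variables $w_1,\dots,w_d$ by \cite[17.5.3]{EGA}. The substitution
$w_j\mapsto f_j$ is a surjective endomorphism of this noetherian ring, hence an
automorphism.)

\begin{lemma}\label{section}
Let $\sigma$ be a top dimensional cone, and let $x_\sigma\in X_\sigma$ be the
$T$--fixed point. Let $Z$ be an affine $T$--variety and $\pi:Z\to X_\sigma$ a
smooth $T$--equivariant morphism. If $T$ fixes a point
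$z\in\pi^{-1}(x_\sigma)$, then $\pi$ has a $T$--equivariant section.
\end{lemma}

\begin{proof}
Put $R=K[X_\sigma]$ and $A=K[Z]$. Let $\m\subset R$ and $\n\subset A$ be the
ideals of $x_\sigma$ and $z$, and let $\widehat R$ and $\widehat A$ be the
corresponding completions. The group $T(K)$ acts on all these rings. Since $\n$
is $T$--stable, it is spanned by eigenvectors. So we can choose eigenvectors
$f_1,\dots,f_d\in\n$ that give a basis of $\n/(\n^2+\m A)$. They generate a
$T(K)$--stable ideal of $\widehat A$, and by \eqref{ift} the equivariant map
$\widehat R\to\widehat A/(f_1,\dots,f_d)$ is an isomorphism. We obtain an
equivariant homomorphism of $R$--algebras
\[
s^*\,:\,A\,\longrightarrow\,\widehat A/(f_1,\dots,f_d)\,\cong\,\widehat R .
\]

The ideals $\m^k$ are spanned by characters, have finite codimension, and
intersect in zero. Hence $\widehat R=\prod_{u\in S_\sigma}K\chi^u$. As $T(K)$
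acts on these factors through pairwise distinct characters, an eigenvector in
$\widehat R$ has only one nonzero component, and so lies in $R$. But $A$ is
spanned by eigenvectors. Therefore $s^*(A)\subseteq R$, and $s^*:A\to R$ defines
the required section.
\end{proof}

Let $E\in\Pbun^T_G(X)$, and let $P=E_{x_0}$ be its fiber over $x_0$. By a
\emph{trivialization} of $E$ over $X_\sigma$ we mean an action of $T$ on $P$
that commutes with $G$, together with an isomorphism of $T$--equivariant
principal bundles
\[
X_\sigma\times P\,\longrightarrow\,E|_{X_\sigma}
\]
that is the identity of $P$ over $x_0$. Here and below, $T$ acts diagonally on
products.

\begin{theorem}\label{triv}
Every $E\in\Pbun^T_G(X)$ has a trivialization over every $X_\sigma$.
\end{theorem}

\begin{proof}
It is enough to find a homomorphism $\lambda:T\to G$ and a section $s$ of $E$
over $X_\sigma$ with
\begin{equation}\label{semi}
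t\,s(x)\,=\,s(tx)\,\lambda(t)\qquad(t\in T,\ x\in X_\sigma).
\end{equation}
For then $(x,g)\mapsto s(x)g$ is an equivariant isomorphism
$X_\sigma\times G\to E|_{X_\sigma}$, where $T$ acts on $G$ by left
multiplication through $\lambda$, and we identify $G$ with $P$ by
$g\mapsto s(x_0)g$.

Suppose that $\sigma$ is top dimensional, and pick a point $z\in E$ over
$x_\sigma$. Since $T$ preserves the fiber through $z$ and commutes with $G$, the
equation $tz=z\lambda(t)$ defines a homomorphism $\lambda:T\to G$. Then
\[
t*e\,=\,t\,e\,\lambda(t)^{-1}
\]
is a new action of $T$ on the affine variety $E|_{X_\sigma}$. It lifts the
action on $X_\sigma$ and fixes $z$. Lemma \ref{section} gives a section with
$s(tx)=t*s(x)$, which is \eqref{semi}.

For any other cone, write $T=T_1\times T_2$ and $X_\sigma=Y\times T_2$, where
$Y$ is the affine toric variety with torus $T_1$ defined by $\sigma$ in its own
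linear span. Take $s$ and $\lambda$ for the $T_1$--equivariant bundle
$E|_{Y\times\{1\}}$, and extend them by $s(y,t_2)=t_2\,s(y)$ and
$\lambda(t_1,t_2)=\lambda(t_1)$.
\end{proof}

\section{The filtered algebra of a fiber}

For an affine $T$--variety $P$ and a ray $\rho$, put
\begin{equation}\label{filt}
\begin{aligned}
K[P]_u\,&=\,\{f\in K[P]\mid f(t^{-1}p)=\chi^u(t)f(p)\ \text{ for all }t,\,p\},\\
K[P]^\rho(i)\,&=\,\bigoplus_{u(\rho)\ge i}K[P]_u .
\end{aligned}
\end{equation}
Let $Q$ be another affine $T$--variety, and let $\phi:P\to Q$ be a morphism, not
assumed to be equivariant. There is exactly one $T$--equivariant morphism over
$T$ that equals $\phi$ over $x_0$, namely
\[
\widetilde\phi\,:\,T\times P\,\longrightarrow\,T\times Q,\qquad
(t,p)\,\longmapsto\,\bigl(t,\ t\,\phi(t^{-1}p)\bigr).
\]

\begin{lemma}\label{extend}
Let $\sigma\in\Sigma$. Then $\widetilde\phi$ extends to a morphism
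$X_\sigma\times P\to X_\sigma\times Q$ if and only if
\[
\phi^*\bigl(K[Q]^\rho(i)\bigr)\,\subseteq\,K[P]^\rho(i)
\qquad\text{for all }\rho\in\sigma(1),\ i\in\mathbb Z.
\]
\end{lemma}

\begin{proof}
As $Q$ is affine, $\widetilde\phi$ extends if and only if
$\widetilde\phi^{\,*}(1\otimes f)$ lies in the subring $K[X_\sigma]\otimes K[P]$
of $K[T]\otimes K[P]$ for all $u\in M$ and $f\in K[Q]_u$. Write
$\phi^*f=\sum_vf_v$ with $f_v\in K[P]_v$. Then
\[
f\bigl(t\,\phi(t^{-1}p)\bigr)\,=\,\chi^{-u}(t)\,(\phi^*f)(t^{-1}p)
\,=\,\sum_v\chi^{v-u}(t)\,f_v(p).
\]
This function lies in $K[X_\sigma]\otimes K[P]$ precisely when $v-u\in S_\sigma$
for every $v$ with $f_v\ne0$, that is, when $\phi^*f\in K[P]^\rho(u(\rho))$ for
every $\rho\in\sigma(1)$. Since the filtrations are decreasing, this condition
for all $u$ and $f$ is equivalent to the stated one.
\end{proof}

The part of a principal bundle lying over $T$ is dense in it. Thus the
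extensions given by Lemma \ref{extend} are unique, and any identity among them,
such as equivariance or a cocycle relation, may be checked over $T$.

Take $E\in\Pbun^T_G(X)$, and let
\[
\B(E)\,=\,K[E_{x_0}],\qquad (g\cdot f)(p)=f(pg)\quad(g\in G).
\]
For a ray $\rho$, choose a cone $\sigma$ containing it and a trivialization of
$E$ over $X_\sigma$. This makes $E_{x_0}$ a $T$--variety, and we define
$\B(E)^\rho(i)$ by \eqref{filt}.

\begin{lemma}\label{object}
The subspaces $\B(E)^\rho(i)$ do not depend on the choices, and they make
$\B(E)$ an object of $\Calg_G(\Sigma)$.
\end{lemma}

\begin{proof}
Two choices give two $T$--varieties $P$ and $Q$ with underlying variety
$E_{x_0}$. The transition map $X_\rho\times P\to X_\rho\times Q$ between the two
trivializations is $T$--equivariant and is the identity over $x_0$, so it
extends $\widetilde{\id}$. By Lemma \ref{extend},
$K[Q]^\rho(i)\subseteq K[P]^\rho(i)$, and equality follows by symmetry.

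Consequently a single trivialization over $X_\sigma$ computes the filtrations
for all $\rho\in\sigma(1)$, which gives condition (2) of Definition \ref{calg}.
Condition (1) holds because $E_{x_0}\cong G$ as a right $G$--variety. Now apply
Remark \ref{auto}.
\end{proof}

\section{The equivalence of categories}

\begin{lemma}\label{ff}
Let $E,E'\in\Pbun^T_G(X)$. A $G$--equivariant morphism
$\phi:E_{x_0}\to E'_{x_0}$ extends to a morphism $E\to E'$ in $\Pbun^T_G(X)$ if
and only if $\phi^*:\B(E')\to\B(E)$ respects all the filtrations. The extension
is unique.
\end{lemma}

\begin{proof}
The map $(t,p)\mapsto tp$ is an isomorphism $T\times E_{x_0}\to E|_T$. So $\phi$
has a unique $T$--equivariant extension $E|_T\to E'|_T$, given by
$tp\mapsto t\phi(p)$, and this commutes with $G$. In trivializations of $E$ and
$E'$ over $X_\sigma$ it is the map $\widetilde\phi$. By Lemma \ref{extend}, it
extends over $X_\sigma$ exactly when $\phi^*$ respects the filtrations for all
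$\rho\in\sigma(1)$. By density, these extensions are unique, agree on overlaps,
and commute with $T$ and $G$.
\end{proof}

For a morphism $\Phi:E\to E'$, define $\B(\Phi):\B(E)\to\B(E')$ to be the
pullback along $(\Phi_{x_0})^{-1}$. Lemma \ref{ff}, applied to an isomorphism of
fibers and to its inverse, says that this defines a fully faithful functor
\[
\B\,:\,\Pbun^T_G(X)\,\longrightarrow\,\Calg_G(\Sigma).
\]

\begin{lemma}\label{surj}
The functor $\B$ is essentially surjective.
\end{lemma}

\begin{proof}
Let $B\in\Calg_G(\Sigma)$ and $P=\Spec B$. By condition (1), $P\cong G$ as a
right $G$--variety. For each maximal cone $\sigma$, choose an action of $T$ as
in condition (2), and let $P_\sigma$ denote $P$ with this action. Then
$X_\sigma\times P_\sigma$ is a $T$--equivariant principal $G$--bundle on
$X_\sigma$.

Let $\sigma$ and $\tau$ be maximal cones. For every ray $\rho$ of
$\sigma\cap\tau$ we have
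\[
K[P_\sigma]^\rho(i)\,=\,B^\rho(i)\,=\,K[P_\tau]^\rho(i).
\]
So Lemma \ref{extend}, applied to $\id:P_\sigma\to P_\tau$, extends
$\widetilde{\id}$ to a morphism
\[
\theta_{\tau\sigma}\,:\,X_{\sigma\cap\tau}\times P_\sigma\,\longrightarrow\,
X_{\sigma\cap\tau}\times P_\tau
\]
over $X_{\sigma\cap\tau}=X_\sigma\cap X_\tau$. Over $T$ these maps commute with
$T$ and $G$. They also satisfy $\theta_{\sigma\sigma}=\id$ and
$\theta_{\nu\tau}\theta_{\tau\sigma}=\theta_{\nu\sigma}$ there, since all of
them are $T$--equivariant and equal to the identity over $x_0$. By density the
same holds on the full overlaps. Hence the bundles $X_\sigma\times P_\sigma$
glue to an object $E$ of $\Pbun^T_G(X)$. Its fiber over $x_0$ is $P$, and the
pieces $X_\sigma\times P_\sigma$ are trivializations of $E$. Therefore
$\B(E)=B$.
\end{proof}

Lemmas \ref{object}, \ref{ff} and \ref{surj} together prove the main result,
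which contains \cite[Theorem 6.6]{BDP3}.

\begin{theorem}\label{main}
Let $X$ be a toric variety with fan $\Sigma$, and $G$ a linear algebraic group,
over an algebraically closed field. Then
$\B:\Pbun^T_G(X)\to\Calg_G(\Sigma)$ is an equivalence of categories.
\end{theorem}

\begin{remark}
In the setting of \cite{BDP3}, the algebra $\B(E)$ is the one constructed there.
Indeed, for a bundle $\pi:E\to X$, Nori's functor takes $K[G]$ to
$\pi_*\mathcal O_E$, whose fiber over $x_0$ is $K[E_{x_0}]$. In a trivialization,
a basis of eigenvectors $f\in K[P]$ gives a semi-invariant frame $1\otimes f$ of
this sheaf, so Klyachko's construction returns the filtrations \eqref{filt}.
\end{remark}

\section{Equivariant reductions}

The criterion of \cite[Theorem 7.1]{BDP3} now holds for an arbitrary smooth
closed subgroup $H\subseteq G$. For $C\in\Calg_H(\Sigma)$, let
$\Ind C=(C\otimes K[G])^H$, where $H$ acts on $K[G]$ by left translation and $G$
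by right translation. Filter it by the subspaces $(C^\rho(i)\otimes K[G])^H$.

\begin{theorem}
A bundle $E\in\Pbun^T_G(X)$ has a $T$--equivariant reduction of structure group
to $H$ if and only if $\B(E)\cong\Ind C$ in $\Calg_G(\Sigma)$ for some
$C\in\Calg_H(\Sigma)$.
\end{theorem}

\begin{proof}
Let $F\in\Pbun^T_H(X)$ have fiber $Q$ over $x_0$. A trivialization of $F$ over
$X_\sigma$ induces one of $F\times^HG$. The fiber $Q\times^HG$ has coordinate
ring $(K[Q]\otimes K[G])^H$, with weight spaces $(K[Q]_u\otimes K[G])^H$. Hence
$\B(F\times^HG)=\Ind\B(F)$. The assertion follows from Theorem \ref{main} for
$H$ and for $G$.
\end{proof}

\end{document}
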